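\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\FQ}{\FF_q}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NC}{{\mathcal N}}
\newcommand{\RC}{{\mathcal R}}
\newcommand{\KC}{{\mathcal K}}
\newcommand{\LC}{{\mathcal L}}
\newcommand{\OC}{{\mathcal O}}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\dar}{{\downarrow}}

\begin{document}

\title[Transvections and irreducible restrictions]{Transvections and irreducible restrictions\\ of representations of the general linear groups}
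\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{The irreducible restriction problem}
Aschbacher's theorem \cite{A} sorts the candidates for maximal subgroups of a finite classical group into eight geometric families and one family of absolutely irreducible almost quasi-simple groups. A member $H$ of the last family may fail to be maximal because its representation extends to a larger group $G$ of the same kind. The Aschbacher--Scott program therefore asks for the triples $(G,V,H)$ in which a $G$-module $V$ stays irreducible over a proper subgroup $H$. For symmetric groups see Saxl \cite{Sa} and Brundan--Kleshchev \cite{BK}. For pairs of groups of Lie type in cross characteristic see Seitz \cite{Se}.

Kleshchev and Tiep \cite{KT} treated arbitrary subgroups $H$ when $SL_n(q)\leq G\leq GL_n(q)$ and the characteristic does not divide $q$. We give a shorter and more elementary proof of their main theorem, and correct its statement for cuspidal modules. All references to \cite{KT} are to the arXiv version.

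\subsection{Notation}
Let $q$ be a power of a prime $p$, and let $\FF$ be an algebraically closed field of characteristic $\ell\neq p$. We allow $\ell=0$, and then the condition of being an $\ell'$-element is vacuous. Write $GL_n=GL_n(q)$, $SL_n=SL_n(q)$, $Z=Z(GL_n)$ and $\NC=\FQ^n$. Subspaces of $\NC$ of dimension $1$, $2$, $3$ and $n-1$ are called {\em points, lines, planes} and {\em hyperplanes}.

To an element $\si\in\bar\FF_q^\times$ of degree $d$ over $\FQ$ and a partition $\la$ of $k$, James \cite{J} attaches an irreducible $\FF GL_{dk}$-module $L(\si,\la)$. The irreducible $\FF GL_n$-modules are exactly the Harish-Chandra products
\begin{equation}\label{EStd}
L(\si_1,\la^{(1)})\circ\dots\circ L(\si_a,\la^{(a)})
\end{equation}
in which the $\si_i$ are $\ell'$-elements, no two conjugate over $\FQ$. This {\em standard form} is unique up to reordering the factors and conjugating the $\si_i$. Elsewhere $\si$ need not be an $\ell'$-element. We write $\kappa_H(W)$ for the composition length of the restriction $W\dar_H$.

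Let $P=UL$ be the stabilizer in $GL_n$ of a point or a hyperplane, with unipotent radical $U$ and Levi complement $L=GL_{n-1}\times GL_1$. If $[P,P]\leq H\leq P$, then $HZ=UM_1\times Z$ for a unique $M_1$ with $SL_{n-1}\leq M_1\leq GL_{n-1}$. For $\si$ of degree $n/k$ put
\begin{equation}\label{EKappa}
\kappa(\si,H)=
\begin{cases}
\kappa_{M_1SL_n}(L(\si,(k)))&\text{if $k\geq2$},\\
|GL_{n-1}:M_1|&\text{if $k=1$}.
\end{cases}
\end{equation}

\subsection{Statement of the main result}

\begin{Theorem}\label{main}
Let $n\geq5$ and $SL_n\leq G\leq GL_n$. Let $W$ be an irreducible $\FF GL_n$-module, let $V$ be an irreducible constituent of $W\dar_G$ with $\dim V>1$, and let $H$ be a subgroup of $G$ with $SL_n\not\leq H$. Then $V\dar_H$ is irreducible precisely in the following cases.
\begin{enumerate}
\item[{\rm(i)}] $W\cong L(\si,(k))$ with $\deg\si=n/k>1$, and for some point or hyperplane stabilizer $P=UL$ one of the following holds:
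\begin{enumerate}
\item[{\rm(a)}] $[P,P]\leq H\leq P$ and $\kappa(\si,H)=\kappa_G(W)$;
\item[{\rm(b)}] $G=SL_n(3)$, $[L,L]\leq H\leq L$, $\deg\si=2$, and $\si^2=-1$ if $\ell\neq2$;
\item[{\rm(c)}] $G=SL_n(2)$, $H=L$, and $\si$ has order $3$.
\end{enumerate}
\item[{\rm(ii)}] $n$ is even, $W\cong L(\si,(1))\circ L(\tau,(n-1))$ for distinct $\ell'$-elements $\si,\tau\in\FQ^\times$ (so that $V=W\dar_G$ has dimension $(q^n-1)/(q-1)$), and one of the following holds:
\begin{enumerate}
\item[{\rm(a)}] $Sp_n(q)Z(H)<H\leq CSp_n(q)$;
\item[{\rm(b)}] $H=Sp_n(q)Z(H)$ and $\tau\neq-\si$;
\item[{\rm(c)}] $n=6$, $q$ is even, and $G_2(q)'\lhd H$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

\begin{Remark}
This is \cite[Theorem 1.2]{KT} with two amendments. The condition $\deg\si=2$ in (i)(b) is left implicit there when $\ell=2$. More importantly, \cite{KT} uses the first line of (\ref{EKappa}) also for $k=1$, and with that definition the theorem is false. Take $\ell=0$, $G=GL_5(3)$, $W$ cuspidal and $H=[P,P]$. Then $\kappa_{SL_5}(W)=1=\kappa_G(W)$, but $\dim W=2^9\cdot65$ does not divide $|H|=3^4|SL_4(3)|$. The slip is in the proof of \cite[Proposition 6.6]{KT}, which needs the determinant to be surjective on $GL_{n-d}$, where $d=n/k$.
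\end{Remark}

The proof starts from Schur's lemma: if $V\dar_H$ is irreducible, then the sum of any $H$-invariant set of transvections acts on $V$ as a scalar. For all $W$ outside three explicit families, one Fourier computation shows that the coefficients of such a relation satisfy a four-term identity (Proposition~\ref{four}). The identity forces $H$ to be transitive on points or to fix a point or a hyperplane. It also excludes symplectic and field extension subgroups. The three families are treated directly. The resulting reduction, Theorem~\ref{red}, holds for every $V$ and uses no classification of subgroups.

The results we quote are collected in \S\ref{SPre}. The main ones are the basic Dipper--James theory, the branching rule from $GL_n$ to $SL_n$, and Hering's theorem, all of which are also used in \cite{KT}. We dispense with the following ingredients of that paper:
\begin{itemize}
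\item Aschbacher's theorem and Liebeck's bound on orders of subgroups;
\item branching rules for quantum groups;
\item the Tiep--Zalesskii theorem on minimal polynomials;
\item the classification of low-dimensional modules and the dimension estimates built on it;
\item Deligne--Lusztig theory for $Sp_n(q)$, and all character tables.
\end{itemize}

No result of \cite{KT} is assumed, but several of its ideas are kept. Deducing transitivity from $\End(V)$ goes back to Saxl \cite{Sa}, and Lemma~\ref{inv} is a variant of \cite[Corollary 3.2]{KT}. Also from \cite{KT} are the use of primitive prime divisors, the outline of \S\ref{SPar} (including the count with Gelfand--Graev modules), and the last paragraph of the proof of Proposition~\ref{trans}.

\section{Preliminaries}\label{SPre}

\subsection{More notation}
From now on $n,G,H,W$ and $V\subseteq W$ are as in Theorem~\ref{main}. Since $Z$ acts on $W$ by scalars, we may replace $G$ and $H$ by $GZ$ and $HZ$. This does not affect the conditions in the theorem, because $SL_n$, $[P,P]$, $[L,L]$, $Sp_n(q)$ and $G_2(q)'$ are perfect. So {\em we assume that $Z\leq H$}. Until \S\ref{SProof}, $P=UL$ is the stabilizer of the span of the first $n-1$ standard basis vectors. Thus $P=A\times Z$, where $A=U\rtimes GL_{n-1}$.

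Put $[m]=(q^m-1)/(q-1)$, and fix a non-trivial character $\psi:(\FQ,+)\to\FF^\times$. For $v\in\NC$ and $f\in\NC^*$ with $f(v)=0$, let $t(v,f)$ be the map $w\mapsto w+f(w)v$. It is a transvection if $v,f\neq0$, and $g\,t(v,f)g^{-1}=t(gv,fg^{-1})$.

For a subspace $X$, let $Q_X$ be the abelian $p$-group of all elements acting trivially on $X$ and on $\NC/X$. Its characters are indexed by {\em weights} $\eta\in\Hom(X,\NC/X)$:
$$
\psi_\eta(t(v,f))=\psi(f(\eta v))\qquad(v\in X,\ f(X)=0).
$$
Every $\FF Q_X$-module is the direct sum of its weight spaces. Transvections act non-trivially on $V$. If $X$ is a point or a hyperplane, then the non-zero weights are conjugate under the stabilizer of $X$ in $SL_n$, so all of them occur in $V$.

\subsection{Facts on subgroups}
By Brauer's permutation lemma, a linear group has equally many orbits on points and on hyperplanes, and equally many on vectors and on linear forms. We shall also use that $H^1(SL_m,\FQ^m)=0$ for $m\geq4$, see \cite{Be}.

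For odd $m\geq3$, Zsigmondy's theorem \cite{Zs} gives a prime $r_m$ modulo which $q$ has order $m$. Clearly $r_m>2m$. The order formulas give:

\begin{Lemma}\label{ppd}
Let $n\geq6$ be even and $s>1$. Then $r_{n-1}$ does not divide the order of $CSp_n(q)$, of $O_n^\pm(q)$, of $\Gamma L_{n/s}(q^s)$, or of the stabilizer of a subspace of dimension between $2$ and $n-2$. Also $r_{n-3}$ does not divide $|\Gamma L_{(n-1)/s}(q^s)|$.
\end{Lemma}

Here semilinear maps are understood to be $\FQ$-linear. We need Hering's theorem \cite{He} in the following form, see \cite[Appendix 1]{Li} and \cite[\S3]{GGP}.

\begin{Theorem}\label{hering}
Let $m\geq4$, and let $M\leq GL_m$ be transitive on non-zero vectors and not contain $SL_m$. Then one of the following holds:
\begin{enumerate}
\item[{\rm(i)}] $M\leq\Gamma L_{m/s}(q^s)$ for a prime $s$ dividing $m$;
\item[{\rm(ii)}] $M\leq CSp_m(q)$, and if $m>4$ then either $M\rhd Sp_m(q)$, or $M\rhd G_2(q)'$ with $m=6$ and $q$ even, or $M=SL_2(13)<GL_6(3)$;
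\item[{\rm(iii)}] $M={\sf A}_7<GL_4(2)$.
\end{enumerate}
\end{Theorem}

\subsection{Dipper--James theory and Clifford theory}
The following facts can be found in \cite{J,DJ}, see also \cite{BDK}.
\begin{enumerate}
\item[(J1)] Let $\si$ have degree $d$ and $\ell'$-part $\tau$, and put $m=d/\deg\tau$. Then $L(\si,(k))$ is the reduction of the complex module $L_\CC(\si,(k))$. Its standard form is $L(\tau,(k^m))$, and its dimension is the product of the $q^i-1$ with $1\leq i\leq dk$ and $d\nmid i$.
\item[(J2)] The irreducible cuspidal modules are the $L(\si,(1))$. If (\ref{EStd}) is a composition factor of a product of cuspidal modules, one of which is $L(\si,(1))$, then the $\ell'$-part of $\si$ is conjugate to some $\si_i$.
\item[(J3)] For an $\ell'$-element $\zeta\in\FQ^\times$, tensoring (\ref{EStd}) with the one-dimensional module $L(\zeta,(n))$ multiplies each $\si_i$ by $\zeta$. The inverse-transpose automorphism takes $L(\si,\la)$ to $L(\si^{-1},\la)$.
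\end{enumerate}

\begin{Theorem}\label{SL}{\rm\cite[Theorem 1.1]{KTSL}}
The restriction of (\ref{EStd}) to the special linear group is a direct sum of $\kappa'\kappa''$ pairwise non-isomorphic irreducible modules. Here $\kappa'$ is the number of $\ell'$-elements $\zeta\in\FQ^\times$ such that multiplying all $\si_i$ by $\zeta$ does not change the module, and $\kappa''$ is the $\ell$-part of the greatest common divisor of $q-1$ and all column lengths of the $\la^{(i)}$ (with $\kappa''=1$ if $\ell=0$).
\end{Theorem}

This holds in every rank, and we write $\kappa(\,\cdot\,)$ for the number of summands. The cyclic group $GL_n/SL_n$ permutes the summands transitively, so
\begin{equation}\label{EGcd}
\kappa_G(W)=\gcd(\kappa(W),|GL_n:G|).
\end{equation}
In the situation of (J1), the $\zeta$ counted by $\kappa'$ act freely on the conjugates of $\tau$, and $\kappa''$ divides $m$. Hence
\begin{equation}\label{EInd}
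\kappa(L(\si,(k)))\text{ is independent of $k\geq1$ and divides }\gcd(d,q-1).
\end{equation}

\subsection{Derivatives}
For $1\leq j\leq n$, let $U_j$ be the group of upper unitriangular matrices whose top left block of size $n-j$ is the identity. Let $\theta_j$ be its character $u\mapsto\psi(\sum_{i>n-j}u_{i,i+1})$. The {\em derivative} $D_jM$ of an $\FF GL_n$-module $M$ is its $\theta_j$-eigenspace, regarded as a $GL_{n-j}$-module. The functors $D_j$ are exact, and $D_1M=M^U$. We use the following standard properties, see \cite{Ze} and \cite[\S\S5.1, 5.2]{BDK}.
\begin{enumerate}
\item[(D1)] $M\dar_A=\bigoplus_{j=1}^nM_j$, where $M_j$ contains $D_jM$ and is induced from this module for $GL_{n-j}U_j$. The length of $M_j$ equals that of $D_jM$. For $j<n$ the same is true over the subgroups of $A$ and $GL_{n-j}$ defined by $\det\in J$, for any $J\leq\FQ^\times$.
\item[(D2)] On Grothendieck groups the $D_j$ commute with each other, and $D_j(M\circ M')=\sum_{a+b=j}D_aM\circ D_bM'$, where $D_0$ is the identity.
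\item[(D3)] Let $\deg\si=d$. If $\la$ has column lengths $c_1,c_2,\dots$, then $D_{dc_1}D_{dc_2}\cdots L(\si,\la)\neq0$. The only non-zero derivative of $L(\si,(k))$ is $D_dL(\si,(k))\cong L(\si,(k-1))$.
\end{enumerate}
The statement on lengths in (D1) is Clifford's theorem applied $j-1$ times. It uses only transitivity on the non-zero vectors of $\FQ^m$ for $n-j<m<n$, which is why determinants may be restricted when $j<n$. Properties (D2) and (D3) pass from $\CC$ to $\FF$ by reduction modulo $\ell$, using the unitriangularity of the decomposition matrix \cite{J}.

The matrices $g=\operatorname{diag}(c,1,\dots,1)$ fix $\theta_j$ for $j<n$, and $W$ is the sum of the subspaces $gV$. So
\begin{equation}\label{EDV}
\text{if $j<n$ and $D_jW\neq0$, then $V\cap D_jW\neq0$.}
\end{equation}

\subsection{Some special modules}

\begin{Lemma}\label{one}
If $D_dW$ is the only non-zero derivative of $W$, then $W\cong L(\si,(n/d))$ for some $\si$ of degree $d$.
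\end{Lemma}

\begin{proof}
By (D1) and (D2), a proper Harish-Chandra product has at least two non-zero derivatives. So the standard form of $W$ is $L(\tau,\la)$. By (D2) and (D3), all columns of $\la$ have length $m=d/\deg\tau$, that is, $\la=(k^m)$ with $k=n/d$. Write $W$ as a quotient of a product of irreducible cuspidal modules, the last of which is $L(\si,(1))$. By adjunction and (D3) we have $D_{\deg\si}W\neq0$, so $\deg\si=d$. Now apply (J2) and (J1).
\end{proof}

\begin{Lemma}\label{PP}
Let $W=L(\si,(k))$ with $d=\deg\si>1$, and let $[P,P]\leq H\leq P$. Then $V\dar_H$ is irreducible if and only if $\kappa(\si,H)=\kappa_G(W)$. In particular, $V\dar_{P\cap G}$ is irreducible if $k\geq2$.
\end{Lemma}

\begin{proof}
The $\kappa_G(W)$ summands of $W\dar_G$ are conjugate under $P$, which normalizes $H$. So it suffices to show that $\kappa_H(W)=\kappa(\si,H)$. Put $J=\det M_1$ and $i=|\FQ^\times:J|$. If $k\geq2$, then (D1), (D3), (\ref{EGcd}) and (\ref{EInd}) give
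$$
\kappa_H(W)=\gcd\big(\kappa(L(\si,(k-1))),i\big)=\gcd(\kappa(W),i)=\kappa_{M_1SL_n}(W).
$$
If $k=1$, then $W\dar_A$ is irreducible and induced from $U_n$. It is therefore induced from the normal subgroup $UM_1$ of index $i$, and $\kappa_H(W)=i$. Finally, for $H=P\cap G$ we have $M_1SL_n=G$.
\end{proof}

Call $W$ {\em large} if $D_jW\neq0$ for some $j\geq3$.

\begin{Lemma}\label{small}
If $W$ is not large, then it has one of the following forms:
\begin{enumerate}
\item[{\rm(S1)}] $L(\si,(n/2))$ with $\deg\si=2$;
\item[{\rm(S2)}] $L(\si,(a))\circ L(\tau,(n-a))$ with $1\leq a\leq n/2$ and distinct $\ell'$-elements $\si,\tau\in\FQ^\times$;
\item[{\rm(S3)}] $L(\tau,\la)$ with an $\ell'$-element $\tau\in\FQ^\times$ and $\la$ having two rows.
\end{enumerate}
If {\rm(S1)} fails, then $V^U\neq0$. If {\rm(S1)} holds or $V\neq W$, then $n$ is even, $V$ lifts to a complex $G$-module, and $r_{n-1}$ divides $\dim V$. In case {\rm(S1)} the lift is a constituent of some $L_\CC(\si,(n/2))\dar_G$.
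\end{Lemma}

\begin{proof}
Write $W$ as in (\ref{EStd}), and let $\la^{(i)}$ have $c_i$ rows. By (D2) and (D3), $D_jW\neq0$ for $j=\sum c_i\deg\si_i$. So $j\leq2$, which gives the list. If $V^U=0$, then $D_2W$ is the only non-zero derivative by (\ref{EDV}), and (S1) holds by Lemma~\ref{one}.

If $V=W$ in case (S1), use (J1). Suppose that $V\neq W$. By Theorem~\ref{SL}, $\kappa(W)=\kappa_G(W)=2$, $q$ is odd, and there are three possibilities: (S2) with $a=n/2$ and $\tau=-\si$; (S1) with $\si^q=-\si$; or (S3) with $\ell=2$ and $\la=(n/2,n/2)$. By (J1) the third is an instance of the second, with $\si=\tau\omega$ for a $2$-element $\omega$ such that $\omega^{q-1}=-1$. In the first two, the complex module with the same label reduces to $W$, and it has two summands over $G$ by Theorem~\ref{SL} and (\ref{EGcd}). One of them lifts $V$. Finally, $\dim W=2\dim V$ is either the number of $(n/2)$-dimensional subspaces of $\NC$ or is given by (J1), so it is divisible by $r_{n-1}$.
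\end{proof}

\section{Basic reductions}

The aim of this section is the following result. By Lemma~\ref{small}, it follows from Corollary~\ref{large}, Lemma~\ref{inv} and Proposition~\ref{S1}.

\begin{Theorem}\label{red}
If $V\dar_H$ is irreducible, then $H$ is transitive on points, or fixes a point, or fixes a hyperplane.
\end{Theorem}

\subsection{Relations between transvections}
Let $\RC$ be the space of $\FF$-valued functions $\Phi$ on the set of transvections such that $\sum_t\Phi(t)t$ acts on $V$ as a scalar. It is stable under conjugation by $G$. We study it by Fourier analysis on the groups $Q_X$, sorting weights by rank, as is commonly done for functions on Grassmannians (see for example \cite{FI}).

Say that $\Phi$ has {\em weight} $\eta$ for $Q_X$ if $\Phi(utu^{-1})=\psi_\eta(u)\Phi(t)$ for all $u\in Q_X$. Writing $\bar v$ for the image of $v$ in $\NC/X$, we then have
\begin{equation}\label{ESupp}
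\Phi(t(v,f))\neq0\quad\Longrightarrow\quad\eta(X\cap\ker f)\subseteq\langle\bar v\rangle.
\end{equation}
Indeed, $t(v,f)$ commutes with $t(w,g)\in Q_X$ whenever $w\in X\cap\ker f$ and $g$ vanishes on $X+\langle v\rangle$. So $g(\eta w)=0$ for all such $w$ and $g$.

\begin{Lemma}\label{rank}
Let $W$ be large, and let $X$ have codimension $3$. If $\Phi\in\RC$ has a weight $\eta$ of rank at least $2$ for $Q_X$, then $\Phi=0$.
\end{Lemma}

\begin{proof}
1) Suppose that $\Phi(t_0)\neq0$. By (\ref{ESupp}), $\eta$ has rank $2$, and every $t(v,f)$ in the support of $\Phi$ satisfies
\begin{equation}\label{ESupp2}
0\neq\bar v\in\eta(X),\qquad f(X)\neq0,\qquad X\cap\ker f=\eta^{-1}\langle\bar v\rangle.
\end{equation}
Put $\NC_0=\ker\eta$. Applying (\ref{ESupp2}) to $t_0$, we can write $\NC=\NC_0\oplus\langle e_1,\dots,e_5\rangle$, with coordinate forms $f_1,\dots,f_5$ vanishing on $\NC_0$, so that
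$$
X=\NC_0+\langle e_1,e_2\rangle,\qquad \eta e_1=\bar e_3,\qquad\eta e_2=\bar e_4,\qquad t_0=t(e_3,f_2).
$$
Set $X_3=X+\langle e_3\rangle$ and $X_4=X_3+\langle e_4\rangle$.

For $c\in\FQ^\times$, let $g_c\in SL_n$ multiply $e_1$ by $c$ and $e_5$ by $c^{-1}$, fixing $\NC_0,e_2,e_3,e_4$ pointwise. Put $\Phi_c(t)=\Phi(g_ctg_c^{-1})$. Then $\Phi_c$ lies in $\RC$ and agrees with $\Phi$ on the elements $t(se_3,f_2)$. Its weight sends $e_1$ to $c\bar e_3$, $e_2$ to $\bar e_4$, and $\NC_0$ to $0$. Since this weight is non-zero and scalars are invariant under conjugation,
\begin{equation}\label{EZero}
\textstyle\sum_t\Phi_c(t)\,t=0\quad\text{on }V.
\end{equation}

2) Let $R=Q_{X_3}Q_{X_4}$. For $\phi\in X_3^*$, let $\ep_\phi$ be the projection of $V$ onto the eigenspace of the character
$$
R\to\FF^\times,\qquad u\mapsto\psi\big(\phi(ue_4-e_4)+f_4(ue_5)\big).
$$
If $\phi\neq0$, this character is $GL_n$-conjugate to the restriction of $\theta_j$ to $U_2$, for any $j\geq3$. That restriction is fixed by all $\operatorname{diag}(c,1,\dots,1)$, so the conjugation can be done in $SL_n$, and as in (\ref{EDV}) the restriction occurs in $V$. Thus $\ep_\phi\neq0$. If $g\in SL_n$ stabilizes $X_3$ and acts trivially on $\NC/X_3$, then $g\ep_\phi g^{-1}=\ep_{\phi g^{-1}}$.

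Take $\phi=f_1+f_3$ and $\phi'=\phi-f_2$, restricted to $X_3$. Let $t=t(v,f)$ lie in the support of $\Phi_c$ and satisfy $\ep_{\phi'}t\ep_\phi\neq0$. By (\ref{ESupp2}) we have $v\in X_4$, so $t$ normalizes $Q_{X_4}$. This group acts on both $\ep_\phi V$ and $\ep_{\phi'}V$ by the character $t(w,f_5)\mapsto\psi(f_4(w))$, which $t$ must therefore fix. As $f(X)\neq0$, this means that $f_4(v)=0$, that is, $v\in X_3$. Now $t\ep_\phi=\ep_{\phi-\phi(v)f}\,t$, so $\phi(v)f=f_2$ on $X_3$. After rescaling $v$ and $f$ we get
\begin{equation}\label{EVF}
v=se_3+(1-s)e_1+z,\qquad f=f_2+yf_4+y'f_5,
\end{equation}
with $z\in\NC_0$ and $s,y,y'\in\FQ$, where $s\neq0$ because $v\notin X$.

3) For every $t=t(v,f)$ as in (\ref{EVF}) we have $t=t(v,f_2)\,t(v,yf_4+y'f_5)$, with the second factor in $R$. Hence
$$
\ep_{\phi'}t\ep_\phi=t\ep_\phi=\psi(y)\,t(v,f_2)\ep_\phi.
$$
Also $t=u\,t(se_3,f_2)\,u^{-1}$ for $u=t(s^{-1}v-e_3,f_3)\,t(-e_2,yf_4+y'f_5)\in Q_X$. Hence
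$$
\Phi_c(t)=\psi\big(c(s^{-1}-1)-y\big)\,\Phi(t(se_3,f_2)).
$$
Multiply (\ref{EZero}) by $\ep_{\phi'}$ on the left and by $\ep_\phi$ on the right. The factors $\psi(\pm y)$ cancel, and after dividing by $q^2\psi(-c)$ we obtain $\sum_{s\neq0}\psi(c/s)B_s=0$, where
$$
B_s=\Phi(t(se_3,f_2))\sum_{z\in\NC_0}t\big(se_3+(1-s)e_1+z,f_2\big)\ep_\phi.
$$
This holds for all $c\neq0$. By Fourier inversion, the function on $\FQ$ which sends $1/s$ to $B_s$ and $0$ to $0$ is constant. In particular $B_1=0$. This says that the group $C_0=\{t(z,f_2)\mid z\in\NC_0\}$ fixes no non-zero vector of $\ep_\phi V$.

4) It follows that $\NC_0\neq0$. Put $E=\NC_0+\langle e_3-e_1\rangle$, and let $SL(E)$ act on $\NC$ fixing $e_2,\dots,e_5$. Since $\phi(E)=0$, both $SL(E)$ and $C=\{t(w,f_2)\mid w\in E\}$ preserve $\ep_\phi V$. As $\dim E\geq2$, the group $SL(E)$ is transitive on the non-trivial characters of $C$, and some of these are trivial on $C_0$. So some character of $C$ which is trivial on $C_0$ occurs in $\ep_\phi V$. This contradicts 3).
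\end{proof}

\begin{Proposition}\label{four}
Let $W$ be large and $V\dar_H$ irreducible. Let $\Phi(x,h)$ be an $H$-invariant $\FF$-valued function of a point $x$ and a hyperplane $h\supset x$. Then
\begin{equation}\label{EFour}
\Phi(x,h)-\Phi(x',h)-\Phi(x,h')+\Phi(x',h')=0
\end{equation}
whenever $x,x'\subset h\cap h'$.
\end{Proposition}

\begin{proof}
By Schur's lemma, the function $t(v,f)\mapsto\Phi(\langle v\rangle,\ker f)$ lies in $\RC$. We may assume that $x=\langle v\rangle\neq x'=\langle v'\rangle$ and $h=\ker f\neq h'=\ker f'$. Choose $z$ with $f(z)=f'(z)=1$. Since $n\geq5$, there is a subspace $X\subset\ker(f-f')$ of codimension $3$ in $\NC$ which contains $w=v'-v$ and $z$, but not $v$. Choose $g\in\NC^*$ with $g(X)=0$ and $g(v)=1$. The elements $u=t(w,g)$ and $u'=t(z,f-f')$ lie in $Q_X$. Conjugation by $u$, $u'$ and $uu'$ takes $t(v,f)$ to $t(v',f)$, $t(v,f')$ and $t(v',f')$ respectively.

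Decompose our function into components $\Phi_\eta\in\RC$ of weights $\eta$ for $Q_X$. The left side of (\ref{EFour}) is
$$
\textstyle\sum_\eta(1-\psi_\eta(u))(1-\psi_\eta(u'))\,\Phi_\eta(t(v,f)).
$$
Suppose that $\Phi_\eta(t(v,f))\neq0$ and $\psi_\eta(u)\neq1$. Then $\eta w$ is a non-zero multiple of $\bar v$, by (\ref{ESupp}). By Lemma~\ref{rank}, $\eta$ has rank one. So $\eta z\in\langle\bar v\rangle$, and $\psi_\eta(u')=1$. Thus every term vanishes.
\end{proof}

\begin{Corollary}\label{large}
Let $W$ be large and $V\dar_H$ irreducible.
\begin{enumerate}
\item[{\rm(i)}] $H$ is transitive on points, or fixes a point or a hyperplane.
\item[{\rm(ii)}] Let $E$ be an $H$-invariant subspace of dimension $m\geq4$. The group induced by $H$ on $E$ lies neither in $CSp_m(q)$ nor in $\Gamma L_{m/s}(q^s)$ with $1<s<m$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(i) Let $\OC$ be a proper non-empty $H$-invariant set of points. Then $H$ is also intransitive on hyperplanes. Apply (\ref{EFour}) to the product of the indicator functions of $\OC$ and of an orbit of hyperplanes. We find that if $h$ and $h'$ lie in different orbits, then $\OC$ contains all or none of the points of $h\cap h'$. As $n\geq5$, any two subspaces of codimension $2$ share a point, so the same alternative holds for all such pairs. Replacing $\OC$ by its complement if necessary, we may assume that it is `none'.

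Then all hyperplanes through a point of $\OC$ lie in one orbit. Any two points lie in a hyperplane, so the hyperplanes meeting $\OC$ form a single orbit. They all contain the same number $m$ of points of $\OC$, and some hyperplane misses $\OC$.

A standard count finishes the argument. The hyperplanes through a point of $\OC$ give $(|\OC|-1)[n-2]=(m-1)[n-1]$. So $|\OC|=1+c[n-1]$ and $m=1+c[n-2]$ for an integer $c$, and $0\leq c\leq q-1$ because $|\OC|\leq q^{n-1}$. The hyperplanes through a point outside $\OC$ show that $m$ divides $|\OC|[n-2]$. Since $m$ is prime to $c[n-2]$ and $|\OC|-m=cq^{n-2}$, it follows that $m$ is a power of $p$. If $c=0$, then $\OC$ is a point. Otherwise $m>q$, so $q$ divides $m$ and $c=q-1$. Then $|\OC|=q^{n-1}$, and $\OC$ is the complement of a hyperplane.

(ii) In each case we find an invariant $\Phi$ for which exactly one term of (\ref{EFour}) is non-zero. In the symplectic case, let $\Phi$ be the indicator function of the condition `$x\subset E$ and $x^\perp\subseteq h$', where $x^\perp$ is taken in $E$. Take three points $x,x',x''$ on a totally isotropic line, and $h,h'$ with $h\cap E=x^\perp$ and $h'\cap E=(x'')^\perp$.

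In the semilinear case, let $\hat x$ be the $\FF_{q^s}$-span of $x$, and use the condition `$x\subset E$ and $\hat x\subseteq h$'. Take $x,x'\subset E$ with $\hat x\neq\hat x'$, and hyperplanes $h,h'\supset x+x'$ such that $h$ contains $\hat x$ but not $\hat x'$, while $h'$ contains neither.
\end{proof}

\subsection{Modules with $U$-invariants}

\begin{Lemma}\label{inv}
If $V^U\neq0$ and $V\dar_H$ is irreducible, then $H$ is transitive on points.
\end{Lemma}

\begin{proof}
For a hyperplane $h$, let $\ep_h$ be the projection of $V$ onto the zero weight space of $Q_h$. Let $\KC$ be the $G$-module of functions $a$ on hyperplanes such that $\sum a(h)\ep_h$ is a scalar. If $H$ is intransitive, then $\KC$ contains a non-constant function, so some $Q_h$ has a non-zero weight on $\KC$.

The group $Q_h$ has $[n-1]$ non-trivial orbits on hyperplanes, each of length $q$. Its $q^{n-1}-1$ non-zero weights are conjugate, so each occurs exactly once in the permutation module, and $\KC$ contains all of these weight spaces. Hence $\ep_{h'}-\ep_{h''}$ is a scalar $c$ for distinct $h',h''$ in one $Q_h$-orbit. By double transitivity the same $c$ occurs for all ordered pairs of distinct hyperplanes, and three hyperplanes give $c=2c$. So all $\ep_h$ are equal, and $V^U$ is a proper non-zero $G$-submodule of $V$, a contradiction.
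\end{proof}

\subsection{The modules $L(\si,(n/2))$}
In this subsection $W$ is as in (S1) and $V\dar_H$ is irreducible. A lift of $V$ is again irreducible over $H$, so by Lemma~\ref{small} we may and do take $\FF=\CC$. Then no non-trivial irreducible $G$-constituent of $\End(V)$ has a non-zero $H$-fixed vector.

\begin{Lemma}\label{lines}
Every $H$-invariant complex function on lines has the form $Y\mapsto\sum_{x\subset Y}a(x)$ for a unique function $a$ on points, and $a$ is $H$-invariant.
\end{Lemma}

\begin{proof}
The permutation character of $G$ on points or hyperplanes is $1+\chi_1$, and on subspaces of dimension or codimension $2$ it is $1+\chi_1+\chi_2$, with $\chi_1,\chi_2$ irreducible. Summation over lines is injective, with cokernel affording $\chi_2$. So it suffices to show that $\chi_2$ occurs in $\End(V)$. For $X$ of codimension $2$, its multiplicity is $\dim\End_{G_X}(V)-\dim\End_{P\cap G}(V)$. The second term is $1$ by Lemma~\ref{PP}. The first is at least $2$, because $0\neq V\cap D_2W\subseteq V^{Q_X}\neq V$ for the standard choice of $X$.
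\end{proof}

So $H$ has equally many orbits on points and on lines. Such groups were studied by Cameron and Liebler \cite{CL}, and classified by Bamberg and Penttila \cite{BP} using the classification of finite simple groups. We do not need that result, since the next lemma permits a direct argument. For a related use of modules induced from the stabilizer of a small subspace, see \cite{Gr}.

\begin{Lemma}\label{local}
Let $q\geq4$ and let $Y$ be a line. The orbit lengths of $H_Y$ on the points of $Y$ are $(q+1)$, or $(1,q)$, or $(2,4)$ with $q=5$.
\end{Lemma}

\begin{proof}
Let $K$ be the image of $H_Y$ in $\Gamma=PGL(Y)$. A point stabilizer $\Gamma_x$ acts on $\Hom(x,Y/x)$ by a surjection $\nu_x:\Gamma_x\to\FQ^\times$, whose kernel has order $q$. So the permutation module of $\Gamma$ on the pairs $(x,\eta)$ with $0\neq\eta\in\Hom(x,Y/x)$ is the sum of the principal series modules $I(\al)$, induced from $\al\nu_x$, where $\al$ runs over the characters of $\FQ^\times$.

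Send $(x,\eta)$ to the projection of $V$ onto the $\eta$-weight space of $Q_x$. For fixed $x$ these projections are linearly independent, so we get a $G_Y$-map to $\End(V)$ which is non-zero on each $I(\al)$. Let $\al\neq1$, and let $T$ be an irreducible constituent of $I(\al)$ which embeds in $\End(V)$. The standard form of $T$ does not involve the element $1$, and $n-2>2$. So $T\circ L(1,(n-2))$ is irreducible over $G$, by Theorem~\ref{SL}. By Frobenius reciprocity it embeds in $\End(V)$, and then $T^K=0$ by Mackey's formula.

If $\al^2\neq1$, then $T=I(\al)$. If $\al$ is quadratic, then $T$ is the sign character of $\Gamma/PSL(Y)$ or its product with the Steinberg module. We conclude:
\begin{enumerate}
\item[(a)] for every $x$, the group $\nu_x(K_x)$ contains all squares;
\item[(b)] if $q$ is odd and $K$ is intransitive, then $K\not\leq PSL(Y)$.
\end{enumerate}

If $p$ divides $|K|$, then $K$ meets some $\ker\nu_x$ non-trivially. It then contains $\ker\nu_x$, by (a), since the squares span $\FQ$ additively. This gives one of the first two cases. So let $K$ be an intransitive $p'$-group. Each $K_x$ is cyclic of order $q-1$ or $(q-1)/2$, fixes a second point $x'$, and is semiregular on the other points.

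Suppose that $|K_x|=q-1$ for some $x$. No orbit has length $q$ or $q+1$, so $K$ stabilizes $\{x,x'\}$. Hence $|K|\leq2(q-1)$, and the stabilizer of a third point has order at most $2$. By (a), $q=5$ and $|K|=8$, which is the third case.

Otherwise $q$ is odd and every $K_x$ lies in $K_0=K\cap PSL(Y)$. By (b), each $K$-orbit splits into two $K_0$-orbits. So $K_0$ has at least four orbits, whereas $K_x$ has exactly four. Thus $K_0$ fixes every point $x$, so $K_x=1$ and $q=3$, a contradiction.
\end{proof}

\begin{Proposition}\label{S1}
$H$ is transitive on points, or fixes a point or a hyperplane.
\end{Proposition}

\begin{proof}
Assume the contrary. By Lemma~\ref{small}, $r_{n-1}$ divides $|H|$. So $H$ is irreducible on $\NC$, by Lemma~\ref{ppd}. A non-constant invariant function on points gives one on lines, so $H$ has an orbit $\LC$ of lines which does not contain every line. Write its indicator function as in Lemma~\ref{lines}. For a point $x$ in a plane $\Pi$, the number of lines of $\LC$ in $\Pi$ through $x$ is $n_\Pi(x)=qa(x)+\sum_{y\subset\Pi}a(y)$. Hence
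\begin{equation}\label{EPlane}
q\,(a(x)-a(y))=n_\Pi(x)-n_\Pi(y)\in\{-q,\dots,q\}\qquad(x,y\subset\Pi).
\end{equation}
Let $\delta>0$ generate the additive group spanned by the differences $a(x)-a(y)$. The function $a'=(a-a(x_0))/\delta$, for a fixed point $x_0$, is integer-valued. Its sums over lines take two values, which differ by $1/\delta$. So $1/\delta$ is an integer, and it divides $q$ by (\ref{EPlane}).

Suppose that $\delta=1$. By (\ref{EPlane}), $a$ takes just two values. Moreover, if $a(x)>a(y)$, then apart from $x+y$ every line through $x$ is in $\LC$ and no line through $y$ is. Both level sets of $a$ span $\NC$, so there are $x',y'$ outside $x+y$ with $a(x')=a(x)$ and $a(y')=a(y)$. The pair $(x,y')$ gives $x+y\in\LC$, while $(x',y)$ gives $x+y\notin\LC$.

Therefore $p$ divides $1/\delta$, and all line sums of $a'$ are congruent modulo $p$ to one integer $c$. The reduction $b$ of $a'-c$ is a non-constant $H$-invariant $\FF_p$-valued function on points {\em whose sum over every line is zero}. We regard it also as a function on vectors, with $b(0)=0$.

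If $q=2$, then $b$ is a linear form, and $H$ fixes its kernel. If $q=3$, then $b(v+w)+b(v-w)=2b(v)+2b(w)$, so $b$ is a quadratic form. It is non-degenerate because $H$ is irreducible, and this contradicts Lemma~\ref{ppd}.

Let $q\geq4$. By Lemma~\ref{local}, on each line $b$ vanishes identically, or has exactly one zero, or (for $q=5$) takes a non-zero value $\beta$ four times and the value $3\beta$ twice. So the zeros of $b$ form a proper $H$-invariant subspace, which must be $0$. Thus all lines are of the third kind. No two values of $b$ are then opposite, so $b$ takes just two values $\beta$ and $3\beta$. The set where $b=3\beta$ meets every line in exactly two points. Counted from one of its points it has size $1+[n-1]$, and counted from an outside point it has size $2[n-1]$. This is the final contradiction.
\end{proof}

\section{Restricting to subgroups of a maximal parabolic}\label{SPar}

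In this section $H\leq P$. Write $H=H_1\times Z$ with $H_1\leq A$, and let $M_1$ be the image of $H_1$ in $A/U=GL_{n-1}$.

\begin{Lemma}\label{Hbar}
If $V\dar_H$ is irreducible, then $W\cong L(\si,(k))$ with $d=\deg\si>1$, and $M_1\geq SL_{n-1}$.
\end{Lemma}

\begin{proof}
Let $W=\bigoplus W_j$ be the decomposition in (D1). If $j<n$ and $D_jW\neq0$, then $V\cap W_j\neq0$ by (\ref{EDV}). So $V\subseteq W_j$, and $W=\sum_{g\in P}gV=W_j$. Hence $W$ has only one non-zero derivative, and Lemma~\ref{one} applies. We have $d>1$ since $\dim W>1$.

The module $V$ is irreducible over $UM_1$ and affords every non-trivial character of $U$. By Clifford's theorem $M_1$ is transitive on these characters, hence on the non-zero vectors of $\FQ^{n-1}$. Suppose that $M_1\not\geq SL_{n-1}$, and apply Theorem~\ref{hering}.

If $d=2$, then $n-1$ is odd, so $M_1\leq\Gamma L_{(n-1)/s}(q^s)$ with $s>1$. By Lemma~\ref{small}, $V$ lifts, so $\dim V$ divides $|UM_1|$. But $r_{n-3}$ divides $\dim V$ by (J1) and (\ref{EInd}), contrary to Lemma~\ref{ppd}.

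If $d\geq3$, then $W$ is large, and Corollary~\ref{large}(ii) leaves two cases. The first is $M_1\leq\Gamma L_1(q^{n-1})$. Here the stabilizer in $M_1$ of a non-trivial character of $U$ is cyclic, so $\dim V=q^{n-1}-1$ by Clifford's theorem. However, (J1) and (\ref{EInd}) give $\dim V\geq(q^2-1)(q^{n-1}-1)$. The second case is $(n,q,M_1)=(5,2,{\sf A}_7)$, where $(\dim V)^2=315^2>|UM_1|$.
\end{proof}

\begin{Proposition}\label{para}
$V\dar_H$ is irreducible if and only if Theorem~\ref{main}(i) holds for $P$ and some Levi complement of $P$.
\end{Proposition}

\begin{proof}
We may assume the conclusions of Lemma~\ref{Hbar}. If $H\cap U\neq1$, then $H\geq U$, since $M_1$ is transitive on $U\setminus\{1\}$. So $H\geq[P,P]$, and Lemma~\ref{PP} gives case (a).

Let $H\cap U=1$. Then $[H_1,H_1]$ is a complement to $U$ in $[P,P]$. Since $H^1(SL_{n-1},U)=0$, we may conjugate by an element of $U$ and assume that it is $[L,L]$. Now $H$ stabilizes the unique point fixed by $[L,L]$, so $[L,L]\leq H\leq L$. By (D1), (D3) and Mackey's formula,
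\begin{equation}\label{EGG}
W\dar_{GL_{n-1}}\cong L(\si,(k-1))\circ\Gamma_{d-1},
\end{equation}
where $\Gamma_{d-1}$ is the Gelfand--Graev module of $GL_{d-1}$. Over $\CC$ this module has $(q-1)q^{d-2}$ constituents, so its length over $\FF$ is at least this number.

The summands of $W\dar_G$ are conjugate under $Z(L)$, which centralizes $H$. So $V\dar_H$ is irreducible if and only if $\kappa_H(W)=\kappa_G(W)$. In that case (\ref{EGG}) and (\ref{EInd}) give
$$
(q-1)q^{d-2}\leq\kappa_G(W)\leq\gcd(d,q-1).
$$
Thus $d=2$, $q\leq3$ and $\kappa_G(W)=q-1$. By Theorem~\ref{SL}, these are exactly the conditions on $G$ and $\si$ in (b) and (c).

Conversely, assume these conditions. By (\ref{EGG}), $W\dar_{GL_{n-1}}$ has a filtration with $q-1$ factors $M=L(\si,(k-1))\circ\al$, where $\al$ is a character of $GL_1$. By (D2) and (D3), $D_1M\cong L(\si,(k-1))$ is irreducible. By adjunction, $D_1$ is non-zero on every non-zero submodule and every non-zero quotient of $M$. So $M$ is irreducible. As $n-1$ is odd and $q\leq3$, we have $GL_{n-1}=[L,L]\times Z(GL_{n-1})$. Hence $\kappa_H(W)=q-1=\kappa_G(W)$.
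\end{proof}

\section{Transitive subgroups}

\subsection{Reduction to Weil modules}

\begin{Proposition}\label{trans}
Let $H$ be transitive on points and $V\dar_H$ irreducible. Then $H$ is as in Theorem~\ref{hering}(ii), and $W$ is as in {\rm(S2)} with $a=1$.
\end{Proposition}

\begin{proof}
As $Z\leq H$, Theorem~\ref{hering} applies. So $H$ lies in $CSp_n(q)$ or in $\Gamma L_{n/s}(q^s)$ with $s$ prime. If $s=n$, then $H$ has an abelian subgroup of index at most $n$, whereas $\dim V\geq q^{n-1}-1>n$. So $s<n$, and $W$ is not large, by Corollary~\ref{large}(ii). If (S1) held or $V\neq W$, then $r_{n-1}$ would divide $|H|$ by Lemma~\ref{small}, contrary to Lemma~\ref{ppd}. Hence $V=W$, and (S2) or (S3) holds.

Suppose that $H\leq\Gamma L_{n/s}(q^s)$, and let $C=\FF_{q^s}^\times<GL_n$. By Clifford's theorem for $C\lhd HC$, the image of $\FF C$ in $\End(W)$ has dimension at most $s$. We contradict this by a free orbit argument of Hall--Higman type. Let $X$ be a proper non-zero $\FF_{q^s}$-subspace of $\NC$. The set of weights of $Q_X$ on $W$ contains a non-zero map and is stable under composition with $GL(\NC/X)$. So it contains a map $\eta$ which is not $\FF_{q^s}$-linear. The elements of $\FF_{q^s}$ commuting with $\eta$ form a proper subfield, which must be $\FQ$. Hence coset representatives of $C/Z$ move the $\eta$-weight space to $[s]$ different weight spaces. They are therefore linearly independent on $W$, and $[s]>s$.

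So Theorem~\ref{hering}(ii) holds. In case (S3) we may take $\tau=1$, so that $Z$ acts trivially. Let $\gamma$ be the automorphism of $GL_n$ which sends an element to the inverse of its symplectic adjoint. By (J3), $\gamma$ is induced by an invertible operator on $W$. Since $\gamma(h)\in hZ$ for $h\in H$, this operator commutes with $H$ and is a scalar. Then $\gamma$ is trivial on $PSL_n(q)$, which is false. In case (S2), $W$ is induced from the stabilizer of an $a$-dimensional subspace. By Mackey's formula $H\leq CSp_n(q)$ is transitive on such subspaces, so $a=1$.
\end{proof}

\subsection{Restrictions to $Sp_n(q)$ and $G_2(q)$}
Both groups can be treated together by the familiar criterion that a character of a Borel subgroup occurs with multiplicity one.

\begin{Proposition}\label{weil}
Let $W$ be as in {\rm(S2)} with $a=1$. Suppose that $Sp_n(q)\leq H\leq CSp_n(q)$, or that $n=6$, $q$ is even and $G_2(q)'\lhd H$. Then $W\dar_H$ is reducible if and only if $H=Sp_n(q)Z$ and $\tau=-\si$.
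\end{Proposition}

\begin{proof}
Note that $q>2$, as $\si\neq\tau$. After twisting by a linear character, $W$ is spanned by symbols $w_v$, for $0\neq v\in\NC$, subject to $w_{cv}=\al(c)w_v$, with $gw_v=w_{gv}$. Here $\al$ is a character of $\FQ^\times$ of the same order as $\si/\tau$.

Let $S$ be $Sp_n(q)$ or $G_2(q)$. Let $R$ be the unipotent radical of a Borel subgroup of $S$, and let $e_1,\dots,e_n$ be a weight basis of $\NC$ with $e_1$ fixed by $R$. Let $T$ be the group of diagonal elements of $H$ which normalize $R$, and let $\omega_i:T\to\FQ^\times$ be its character on $e_i$. The group $S$ is transitive on points. By the Bruhat decomposition, every $R$-orbit of points contains some $\langle e_i\rangle$. So $W^R$ is spanned by the $R$-averages of the $w_{e_i}$, on which $T$ acts by the characters $\al\omega_i$.

The character $\al\omega_1$ of $RT$ occurs in every non-zero $H$-quotient of $W$, because $w_{e_1}$ generates $W$. It also occurs in every non-zero $H$-submodule, because by transitivity the coefficient of $w_{e_1}$ does not vanish on that submodule. Hence $W\dar_H$ is irreducible provided that
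\begin{equation}\label{EReg}
\al\circ(\omega_1/\omega_i)\neq1\quad\text{on $T$, for all }i>1.
\end{equation}

For $G_2(q)$ the weights are the six short roots. The difference of two of them is a root or twice a root, and as $q$ is even it maps $T$ onto $\FQ^\times$. So (\ref{EReg}) holds.

For $Sp_n(q)$, let $e_n$ be the basis vector paired with $e_1$. Then $\omega_1/\omega_i$ is surjective for $1<i<n$, and $\omega_1/\omega_n=\omega_1^2/\mu$, where $\mu$ is the multiplier of a similitude. So (\ref{EReg}) holds unless $\al^2=1$ and $\mu(T)=\mu(H)$ consists of squares, that is, unless $\tau=-\si$ and $H=Sp_n(q)Z$. In that case define
$$
w_v\mapsto\sum_{\langle v'\rangle}\al\big((v,v')\big)\,w_{v'},
$$
where $(\ ,\ )$ is the symplectic form and the sum is over the points not perpendicular to $v$. This map is well defined since $\al^2=1$. It commutes with $H$ and is not a scalar, so $W\dar_H$ is reducible.
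\end{proof}

\section{Proof of the main theorem}\label{SProof}

The inverse-transpose automorphism preserves $G$ and exchanges point stabilizers with hyperplane stabilizers. By (J3) it replaces $\si$ by $\si^{-1}$, so it preserves the conditions in Theorem~\ref{main}(i). Hence Proposition~\ref{para} holds for point stabilizers as well. In particular, $V\dar_H$ is irreducible in case (i). It is irreducible in case (ii) by Proposition~\ref{weil}.

Conversely, let $V\dar_H$ be irreducible. If $H$ fixes a point or a hyperplane, then (i) holds by Proposition~\ref{para}. Otherwise $H$ is transitive on points, by Theorem~\ref{red}. By Proposition~\ref{trans}, $W\cong L(\si,(1))\circ L(\tau,(n-1))$ and $H$ is as in Theorem~\ref{hering}(ii). Moreover $V=W\dar_G$, by Theorem~\ref{SL}. The group $SL_2(13)<GL_6(3)$ is excluded because $(\dim V)^2=364^2>|SL_2(13)|$. For the remaining groups, Proposition~\ref{weil} gives (ii). \qed

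\end{document}
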